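\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
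\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Toric charts on the variety of Lagrangian subalgebras]
{Toric charts and cluster structures on the variety of Lagrangian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Belavin--Drinfeld $r$-matrix on a complex simple Lie algebra $\g$ defines a Poisson structure on the variety $\cL_\g$ of Lagrangian subalgebras of $\g\oplus\g$. Lu and Yakimov asked for toric charts on its symplectic leaves, and for a cluster-theoretic description of the orbit intersections that contain them. Their classification of double cosets attaches to each intersection four Weyl group elements and two twisted conjugacy classes. For every $\g$, every $r$-matrix and all values of the Weyl group elements, we construct log-canonical coordinates whenever the two classes are birationally induced from spherical ones. For generic classes, and for all intersections in $G/B\times G/B$, the coordinates give an open torus, and the intersection is a cluster variety up to codimension two. We also show that a condition on the classes is needed. If $\g$ has rank at least five, the standard Poisson structure on $\cL_\g$ has a symplectic leaf with no log-canonical coordinates, even birationally.
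\end{abstract}
\maketitle

\section{The setup}\label{setup}

\subsection{The setup}\label{groups}
Let $G$ be a complex simple group of adjoint type, with Lie algebra $\g$. Fix a Borel subgroup $B=HU$ with maximal torus $H$, and a pinning. Write $\Gamma$ for the set of simple roots and $W$ for the Weyl group. A subset $A\subset\Gamma$ determines opposite parabolic subgroups $P_A=M_AU_A\supset B$ and $P_A^-=M_AU_A^-$. Both project onto the adjoint group $\bar M_A$ of $M_A$, and we write $p\mapsto\bar p$ for the projections.

Put $D=G\times G$ and $\bB=B\times B$, and let $\langle\,,\rangle$ be the difference of the two Killing forms on $\fd=\g\oplus\g$. A bijection $a\colon A_1\to A_2$ between subsets of $\Gamma$ that preserves inner products gives an isomorphism $\gamma_a\colon\bar M_{A_1}\to\bar M_{A_2}$ and a connected group
\[
R_a=\{(p_1,p_2)\in P_{A_1}\times P_{A_2}\mid \gamma_a(\bar p_1)=\bar p_2\}.
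\]
These groups belong to the class studied by Lu and Yakimov in \cite{LY1}. The diagonal $G_\Delta$ is one of them. If $R$ is conjugate to some $R_a$ and $\fr=\Lie R$, then $\fr^\perp$ is the Lie algebra of a closed connected normal subgroup $R^\perp\subset R$, and $R/R^\perp$ is a torus. We denote the quotient map by $\chi$.

Let $\cL_\g$ be the variety of Lagrangian subalgebras of $\fd$. By \cite{Ka,EL2}, each of its points is $D$-conjugate to a subalgebra between $\fr_c^\perp$ and $\fr_c$, for some isometry $c\colon C_1\to C_2$, and every such Lagrangian subalgebra has stabilizer $R_c$. So the $D$-orbits in $\cL_\g$ are the spaces $D/R_c$.

A Belavin--Drinfeld triple is an isometry $\tau\colon\Gamma_1\to\Gamma_2$ with no periodic points. Put
\[
N=\{(p_1,p_2)\in P_{\Gamma_1}\times P^-_{\Gamma_2}\mid\gamma_\tau(\bar p_1)=\bar p_2\},\qquad \fn=\Lie N .
\]
The $r$-matrices of \cite{BD} with triple $\tau$ correspond to the Lagrangian subalgebras $\fl$ such that $\fn^\perp\subset\fl\subset\fn$ and $\fd=\g_\Delta\oplus\fl$. We fix one, and let $\pr\colon\fd\to\g_\Delta$ be the projection along $\fl$. The splitting defines a Poisson structure $\Pi$ on $\cL_\g$ which is tangent to the $D$-orbits \cite{EL1,LY2}. At a point of $D/R_c$ with stabilizer algebra $\fr$, the tangent and cotangent spaces are $\fd/\fr$ and $\fr^\perp$. Up to a constant normalization,
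\begin{equation}\label{Pi}
\Pi^\sharp(z)=\pr(z)\bmod\fr,\qquad z\in\fr^\perp .
\end{equation}
The \emph{standard} structure is the one with $\Gamma_1=\emptyset$ and $(x,-x)\in\fl$ for all $x\in\Lie H$.

The orbits of $G_\Delta$ and of $N$ in $D/R_c$ are Poisson submanifolds, and they meet transversally. Let $H_\tau\subset H$ be the torus on which $\alpha=\tau(\alpha)$ for all $\alpha\in\Gamma_1$. We embed it diagonally in $D$, so that $\fn=\fl\oplus\fh_\tau$. It preserves $\Pi$ and both families of orbits. An \emph{$H_\tau$-leaf} is the union of the $H_\tau$-translates of a symplectic leaf. These are smooth varieties by Lemma \ref{leaves}, while the symplectic leaves need not be algebraic.

\subsection{An example}
Take the standard structure, so that $N=B\times B^-$. For $R_c=\bB$, the intersections of $G_\Delta$-orbits with $N$-orbits in $G/B\times G/B$ include the open Richardson varieties and the quotients of double Bruhat cells by $H$. For $R_c=G_\Delta$, they are the intersections of conjugacy classes of $G$ with the cells $BwB^-$.

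\subsection{Main problem}\label{problem}
A Poisson structure on an algebraic torus is \emph{log-canonical} if it is translation invariant. A Poisson variety has \emph{log-canonical coordinates} if it is Poisson birational to such a torus. It has a \emph{toric chart} if it contains such a torus as a dense open subset. The following problems were raised in \cite[\S1.4]{LY1}.

\emph{1) Construct toric charts on the symplectic leaves of $(\cL_\g,\Pi)$.}

\emph{2) Describe the intersections of $G_\Delta$-orbits and $N$-orbits in terms of cluster theory.}

We solve both for all $\g$, $\fl$ and $c$, under a condition on two twisted conjugacy classes attached to the orbits. The condition holds for generic classes. We also show that the first problem has no solution for certain leaves.

\subsection{Motivation and earlier work}
The model for these problems is the standard Poisson structure on $G$. Kogan and Zelevinsky \cite{KZ} found toric charts on its leaves, and Berenstein, Fomin and Zelevinsky \cite{BFZ} found cluster structures on double Bruhat cells. For the standard structure, $G/B\times G/B$ was stratified in \cite{WY}, and cluster structures on Richardson and braid varieties were constructed in \cite{CGGLSS,GLSS}. The ranks of $\Pi$ and the torus orbits of its leaves were studied in \cite{EL2,LY2,LM}.

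For nonstandard $r$-matrices, the main line of work concerns the conjecture of Gekhtman, Shapiro and Vainshtein \cite{GSV1} on cluster structures on the whole group. In \cite{GSV2} they construct a rational Poisson map from a standard to a nonstandard bracket, and invert it for aperiodic data in type $A$. See \cite{GSV3,ES} for recent progress. Our results concern the individual orbit intersections and leaves, of any codimension and in every $D$-orbit of $\cL_\g$. They need no aperiodicity assumption.

We do not start from a list of candidate coordinates. We first show that an intersection is dominated by a torus of much larger dimension. We then show that the fibers of this map are forced to be cosets of a subtorus, and that the induced bracket on the quotient is log-canonical. The first step combines the stabilizer theorem of \cite{LY1} with decompositions of the type introduced by Deodhar \cite{De}. The second uses the $K_2$-theoretic origin of the relevant two-form, an idea familiar from the work of Fock and Goncharov \cite{FG}. Mellit \cite{Me} used similar decompositions, after passing to a vector bundle, for character varieties. The passage from a toric chart to a cluster variety follows the viewpoint of Gross, Hacking and Keel \cite{GHK,HK}.

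\subsection{Organization of the paper}
The results are stated in \S\ref{results}. Sections \ref{toral} and \ref{models} produce the large torus, and \S\ref{form} treats the two-form. The positive results are proved in \S\ref{proof1} and \S\ref{proof2}. The leaves without charts are constructed in \S\ref{proof3}.

\subsection{Notation}
Varieties are reduced but may be reducible or empty. A dot over an element of a Weyl group denotes a representative. We write $W^A$ and ${}^AW$ for the sets of shortest representatives of $W/W_A$ and $W_A\backslash W$. A tensor field on a torus is called \emph{constant} if it is translation invariant. We use freely that a morphism between tori is a homomorphism followed by a translation.

\section{Statements of the main results}\label{results}

\subsection{The class of a double coset}\label{class}
Let $a\colon A_1\to A_2$ and $c\colon C_1\to C_2$ be isometries. For $v_1\in W^{C_1}$ and $v_2\in{}^{A_2}W$, put $v=(\dot v_1,\dot v_2)$, and let $I$ be the largest subset of $A_1$ invariant under $v_1c^{-1}v_2^{-1}a$. For an invariant subset $J\subset I$, put $J'=v_1^{-1}(J)$ and
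\[
\bP_J=P_J\times P_{a(J)}=\bM_J\bU_J,\qquad
\bP'_J=P_{J'}\times P_{c(J')}=\bM'_J\bU'_J .
\]
Conjugation by $v$ takes $\bM'_J$ to $\bM_J$ and matches their simple roots. We need the following results of Lu and Yakimov \cite[Theorems 2.2 and 2.5, Proposition 5.4, \S6.2]{LY1}.

\begin{itemize}
\item[(LY1)] Each $(R_a,R_c)$ double coset meets $\bM_Iv$ for exactly one pair $(v_1,v_2)$. The intersection is one $(R_a\cap\bM_I,R_c\cap\bM'_I)$ double coset.
\item[(LY2)] For $q\in\bM_Iv$, the group $R_a\cap qR_cq^{-1}$ is the semidirect product of its intersection with $\bM_I$ and a subgroup of $\bU_I\cap q\bU'_Iq^{-1}$ of dimension $\dim U_{C_1}+\dim U_{A_2}-l(v_1)-l(v_2)$.
\end{itemize}

Use $\gamma_a$ to identify the adjoint group of $\bM_I$ with $\bar M_I\times\bar M_I$. Then $R_a\cap\bM_I$ maps onto the diagonal. For $q\in\bM_Iv$, the group $qR_cq^{-1}\cap\bM_I$ maps onto the graph of an automorphism $\theta_q$ of $\bar M_I$. The automorphism $\theta_v$ preserves the standard Borel subgroup. If $m\in\bM_I$ has image $(h_1,h_2)$, then
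\begin{equation}\label{theta}
\theta_{mv}=\Ad_{h_2}\theta_v\Ad_{h_1}^{-1}.
\end{equation}
By (LY1), the $\bar M_I$-conjugacy class of $\theta_q$ depends only on the double coset $R_aqR_c$. We call it the \emph{class} of the double coset.

Let $w_0$ and $w_{0,\Gamma_2}$ be the longest elements of $W$ and $W_{\Gamma_2}$. For a suitable representative $n_0$ of $w_{0,\Gamma_2}w_0$ and a suitable isometry $a$, we have
\begin{equation}\label{n}
N=nR_an^{-1},\qquad n=(e,n_0).
\end{equation}
The class of an $(N,R_c)$ double coset $O$ is by definition that of $n^{-1}O$. For the standard structure it is always trivial.

\subsection{Polarizations}
Let $\theta$ be an automorphism of an adjoint semisimple group $\bar M$. The \emph{return map} of $\theta$ on a simple factor is the restriction of the least positive power of $\theta$ that preserves the factor. We call $\theta$ \emph{spherical} if the fixed group of each return map is a spherical subgroup of the corresponding factor.

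\begin{definition}\label{pol}
Let $\bar P\subset\bar M$ be a $\theta$-stable parabolic subgroup, with Lie algebra $\fp$ and nilradical $\fu$. It is a \emph{polarization} of $\theta$ if $\fu\subset(1-\theta)\fp$ and $\theta$ induces a spherical automorphism of the adjoint Levi quotient of $\bar P$. Its \emph{degree} is the index $[\bar M^\theta:\bar P^\theta]$. It satisfies the \emph{Pukanszky condition} if $(1-\theta)\fu=\fu$.
\end{definition}

The degree is finite, because $\Lie\bar M^\theta$ is orthogonal to the image of $1-\theta$ and so lies in $\fu^\perp=\fp$. A polarization exhibits the class of $\theta$ as induced from a spherical class, in the sense of Lusztig and Spaltenstein \cite{LS}. Degree one means that the induction is birational.

\begin{example}\label{ex}
To polarize $\theta$ is the same as to polarize one return map in each $\theta$-orbit of simple factors. For a simple factor we have the following cases. See \cite{CM} for the facts used in 4) and 5).

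1) If $\theta$ is spherical, take $\bar P=\bar M$. This covers the identity, all involutions, and all automorphisms of $PGL_2$.

2) A generic element $\theta$ of any component of $\operatorname{Aut}\bar M$ is semisimple, and its fixed group lies in the torus of a $\theta$-stable Borel pair. Take $\bar P$ to be the Borel subgroup.

3) If $\theta$ is inner and semisimple and $\bar M^\theta$ is a Levi subgroup, take a parabolic subgroup with this Levi factor.

In these three cases the degree is one and the Pukanszky condition holds.

4) If $\theta$ is given by an even unipotent element, its Jacobson--Morozov parabolic subgroup is a polarization of degree one.

5) Every inner automorphism of $PGL_k$ has a polarization, since every unipotent class in type $A$ is a Richardson class. The degree is one if the centralizer is connected.
\end{example}

\subsection{Toric charts}
Fix a $(G_\Delta,R_c)$ double coset $O_1$ and an $(N,R_c)$ double coset $O_2$. From now on, $Y$ denotes either a connected component of $(O_1\cap O_2)/R_c$ or an $H_\tau$-leaf in it.

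\begin{theorem}\label{main1}
Suppose that the classes of $O_1$ and $O_2$ have polarizations of degrees $d_1$ and $d_2$.

1) There are a log-canonical torus $T$ and a dominant, generically finite rational Poisson map $T\dashrightarrow Y$ of degree at most $d_1d_2$. The vector fields of $\fh_\tau$ lift to constant vector fields on $T$.

2) In particular, if $d_1=d_2=1$, then $Y$ has log-canonical coordinates.

3) If $d_1=d_2=1$ and both polarizations satisfy the Pukanszky condition, then $T$ is a toric chart on $Y$. If moreover $Y$ is an $H_\tau$-leaf, each of its symplectic leaves meets $T$ in a dense open subset, which is a coset of a connected Lie subgroup of $T$. When the leaf is algebraic, this coset is a toric chart on it.
\end{theorem}

\subsection{Cluster structures}
Write $z^m$ for the characters of a log-canonical torus $T$. A \emph{mutation datum} consists of a primitive character $z^{\epsilon}$, a nonzero cocharacter $\nu\in\C\,\Pi^\sharp(\epsilon)$, and a scalar $\lambda\in\C^*$. The mutated torus has the same function field as $T$, and its characters are
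\[
z^m(1+\lambda z^\epsilon)^{-\langle m,\nu\rangle}.
\]
It is again log-canonical, and it is identified with $T$ away from $1+\lambda z^\epsilon=0$.

\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1}, 2), there are finitely many mutation data $(\epsilon_j,\nu_j,\lambda_j)$ on $T$, with mutated tori $T_j$, such that the matrix $\langle\epsilon_i,\nu_j\rangle$ is skew-symmetrizable and $Y$ is isomorphic in codimension one to an open subset of $T\cup\bigcup_jT_j$.

In the situation of Theorem \ref{main1}, 3), $Y$ is isomorphic in codimension one to the whole union, and
\[
\C[Y]=\C[T]\cap\bigcap_j\C[T_j].
\]
\end{theorem}

This is the description of a cluster variety by one seed and its neighbors, as in \cite{BFZ,GHK}, with the coefficients specialized to complex numbers. We do not claim that $\C[Y]$ is generated by cluster variables.

Example \ref{ex} gives the following consequence. For part 2), note that all simple factors of the groups $\bar M_I$ are then $PGL_2$.

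\begin{corollary}
For every $\g$ and every Belavin--Drinfeld $r$-matrix, all conclusions of Theorems \ref{main1} and \ref{main2} hold:

1) in every $D$-orbit of $\cL_\g$, and for all values of the Weyl group parameters of $O_1$ and $O_2$, when the two classes are generic;

2) for all $O_1$ and $O_2$ when no two roots of $C_1$ are adjacent, in particular on $G/B\times G/B$.
\end{corollary}

\subsection{Leaves without charts}

\begin{theorem}\label{main3}
Let $\Pi$ be the standard structure.

1) If $\g$ is not of type $A_1$ or $B_2$, then $\cL_\g$ has an algebraic symplectic leaf that contains no dense open torus.

2) If $\g$ is of type $A_4$ or has rank at least five, then $\cL_\g$ has an algebraic symplectic leaf that has no log-canonical coordinates.
\end{theorem}

\begin{remark}
These theorems do not decide every leaf. For instance, the class in $E_8$ with centralizer of type $A_4\times A_4$ has no polarization. Sphericity enters the proofs only through Lemma \ref{sph}. So Theorems \ref{main1} and \ref{main2} extend to classes induced from any class that satisfies the conclusion of that lemma. This condition does not involve the $r$-matrix.
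\end{remark}

\section{Some facts on toral varieties}\label{toral}

\subsection{Toral varieties}
Call a morphism $X'\to X$ \emph{split} if every scheme-theoretic point $x\in X$ has a preimage $x'$ such that $\C(x)$ is algebraically closed in $\C(x')$. In characteristic zero such field extensions are regular, so split morphisms are stable under composition and base change. A surjective morphism with irreducible fibers is split.

\begin{definition}
A variety is \emph{toral} if it receives a split morphism from a finite disjoint union of tori.
\end{definition}

\begin{lemma}\label{tor}
1) Products of toral varieties are toral. So are finite unions of locally closed toral subvarieties, and targets of split morphisms from toral varieties. Connected linear algebraic groups and homogeneous spaces of connected solvable groups are toral.

2) Let $S$ be a closed subgroup of a connected solvable group. An $S$-torsor over a toral variety is toral. If $S$ is diagonalizable, an $S$-torsor over a torus is a disjoint union of tori.

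3) Every fiber of a morphism from a toral variety to a torus is toral.

4) For each irreducible component $X_0$ of a toral variety, there is a dominant morphism from a torus $T\to X_0$ with $\C(X_0)$ algebraically closed in $\C(T)$.
\end{lemma}

\begin{proof}
1) The first two sentences follow from the definition. A homogeneous space of a connected solvable group is isomorphic to $\C^k\times(\C^*)^l$ by \cite{Ro}. A connected linear group is the union of its Bruhat cells.

2) The Picard group of a torus is trivial, and its units are scalar multiples of characters. So a $\C^*$-torsor over it is trivial, and a $\mu_k$-torsor is obtained by extracting a root of a character. This proves the last sentence. In general $S$ is an extension of a diagonalizable group by a unipotent group, and torsors under unipotent groups over affine varieties are trivial. Now use base change.

3) The fibers of a morphism between tori are disjoint unions of tori. Use base change again.

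4) Let $t\in T$ be a point over the generic point of $X_0$, as in the definition. Then $T$ dominates $X_0$. Since $T$ is normal, the algebraic closure of $\C(X_0)$ in $\C(T)$ lies in the local ring at $t$. It therefore embeds in $\C(t)$, and so equals $\C(X_0)$.
\end{proof}

\subsection{Bruhat cells}
In this subsection $B$ denotes a Borel subgroup of any connected reductive group $K$. A variety $X$ with a morphism $f\colon X\to K$ is \emph{Bruhat-toral} if $X_w=f^{-1}(BwB)$ is toral for every $w$.

\begin{lemma}\label{conv}
Let $X$ be Bruhat-toral, and let $w$ be an element of the Weyl group.

1) The variety $BwB\times X$, with the map $(g,x)\mapsto gf(x)$, is Bruhat-toral.

2) Let $V\subset B$ be a closed connected subgroup with $B\dot wV=BwB$. Suppose that $V$ acts on $X$ and that $f$ is equivariant for left multiplication. Then $X$, with the map $\dot wf$, is Bruhat-toral.

The same statements hold with left and right exchanged.
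\end{lemma}

\begin{proof}
1) For a reduced word $w=s_1\cdots s_k$, the product map $\prod Bs_iB\to BwB$ is split. So we may assume that $w=s$ is the reflection in a simple root $\alpha$. Write $g=b\dot sx_\alpha(t)$ with $(b,t)\in B\times\C$, and let $x\in X_u$. If $su>u$, then $gf(x)\in BsuB$. If $su<u$, then $gf(x)\in BsuB$ for exactly one value of $t$, which is a regular function of $x$, and $gf(x)\in BuB$ otherwise. Thus the preimage of a Bruhat cell is a union of varieties $B\times X_u\times F$, where $F$ is a point, $\C$ or $\C^*$.

2) Let $X'=\{x\mid\dot wf(x)\in BuB\}$. The map
\[
B\times V\times X'\to(BwB\times X)_u,\qquad(b,y,x)\mapsto(b\dot wy,\;y^{-1}x),
\]
is a torsor under $V\cap\dot w^{-1}B\dot w$. By part 1) and Lemma \ref{tor}, its source is toral. Hence so is $X'$.
\end{proof}

\begin{lemma}\label{sph}
Let $K$ be adjoint, and let $\theta_0$ be an automorphism preserving $B$. Let $\theta$ be a spherical automorphism in the same component as $\theta_0$. Then
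\[
X=\{h\in K\mid\Ad_h\theta_0\text{ is $K$-conjugate to }\theta\}
\]
is Bruhat-toral.
\end{lemma}

\begin{proof}
We may assume that $\theta$ permutes the $k$ simple factors of $K$ cyclically. If $k=1$, then $X$ is a spherical homogeneous space for twisted conjugation, so it has finitely many $B$-orbits \cite{Br}. Each orbit is toral and lies in one Bruhat cell.

In general, identify the factors by powers of $\theta_0$. Then $X$ consists of the $(h_1,\dots,h_k)$ whose product lies in the corresponding variety $X^0$ for the return map. Hence $X_{(w_1,\dots,w_k)}$ is isomorphic to
\[
\{(x,h_2,\dots,h_k)\mid x\in X^0,\ h_i\in Bw_iB,\ xh_k^{-1}\cdots h_2^{-1}\in Bw_1B\},
\]
with the Bruhat cells taken in one factor. This is toral by Lemma \ref{conv}, 1).
\end{proof}

\section{Models of double cosets}\label{models}

\subsection{The construction}\label{constr}
Let $O$ be an $(R_a,R_c)$ double coset whose class has a polarization $\bar P$ of degree $d$. We keep the notation of \S\ref{class}. By \eqref{theta} we can choose $q=mv\in O$ such that $h_1=e$ and the polarization of $\theta=\theta_q$ is the standard parabolic subgroup of some type $J\subset I$. The subgroup $\theta_v(\bar P)$ is standard and conjugate to $\bar P$, so it equals $\bar P$. Hence $J$ is invariant and $m\in\bP_J$. Put
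\[
Q=R_a\cap\bP_J,\quad Q'=R_c\cap\bP'_J,\quad\cN=\bU_Jq\bU'_J,\quad X=Q\cN Q'.
\]

The parabolic subgroups $\bP_J$ and $v\bP'_Jv^{-1}$ have the common Levi factor $\bM_J$. So there is a projection $\bP_Jv\bP'_J\to\bM_Jv$ whose fibers are the $(\bU_J,\bU'_J)$ double cosets. The variety $X$ is the preimage of one $(R_a\cap\bM_J,R_c\cap\bM'_J)$ double coset $O_0$, and $\cN$ is a fiber of $X\to O_0$.

Let $S$ be the stabilizer of $q$ in $R_a\times R_c$. Let $S_0$ be the stabilizer of $\cN$ in $Q\times Q'$, and put $S_0^\perp=S_0\cap(R_a^\perp\times R_c^\perp)$. Define
\[
\wt O=R_a\times_QX\times_{Q'}R_c=(R_a\times\cN\times R_c)/S_0,\qquad
\wh O=(R_a\times\cN\times R_c)/S_0^\perp .
\]
Here $(p,p')$ acts by $(r,x,s)\mapsto(rp^{-1},pxp'^{-1},p's)$. Both varieties are smooth and irreducible, and they map to $D$ by multiplication. The map $\wh O\to\wt O$ is a torsor under the diagonalizable group $S_0/S_0^\perp$. The torus-valued functions $\chi(r)$ and $\chi(s)$ are defined on $\wh O$.

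\begin{proposition}\label{model}
1) The preimages of $O$ in $\wt O$ and in $\wh O$ are single open orbits of $R_a\times R_c$. The first is a finite \'etale cover of $O$ of degree at most $d$. Under the Pukanszky condition it is all of $\wt O$.

2) The groups $\chi(S)$ and $\chi(S_0)$ have the same Lie algebra.

3) The variety $\wt O$ is Bruhat-toral over $D$.
\end{proposition}

\begin{proof}
The unipotent groups $R_a\cap\bU_I$ and $R_c\cap\bU'_I$ have dimensions $\dim U_I+\dim U_{A_2}$ and $\dim U_I+\dim U_{C_1}$. By (LY2), the orbit of $q$ under their product has dimension
\[
2\dim U_I+l(v_1)+l(v_2)=\dim\bU_Iq\bU'_I .
\]
So this orbit is open in $\bU_Iq\bU'_I$.

In the right trivialization, $T_q\cN$ is the sum of $T_q(\bU_Iq\bU'_I)$ and $\fu\oplus\fu$. The Lie algebra of $Q\cap R_a^\perp$ contains the diagonal of $\fp$. The image under $\Ad_q$ of the Lie algebra of $Q'\cap R_c^\perp$ contains the graph of $\theta|_\fp$. Since $\fu\subset(1-\theta)\fp$, the sum of the diagonal and the graph contains $\fu\oplus\fu$. Thus the tangent space at $q$ to the orbit of $(Q\cap R_a^\perp)\times(Q'\cap R_c^\perp)$ contains $T_q\cN$. As $\cN$ is a fiber of an equivariant map, the $S_0^\perp$-orbit of $q$ is open in $\cN$.

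Therefore the orbits of $(e,q,e)$ in $\wt O$ and $\wh O$ are open, and
\begin{equation}\label{S0}
\Lie S_0=\Lie(S\cap S_0)+\Lie S_0^\perp .
\end{equation}
Under the Pukanszky condition, the same computation works with $\fu$ in place of $\fp$. The unipotent group $(R_a\cap\bU_J)\times(R_c\cap\bU'_J)$ then has an open orbit in the affine variety $\cN$. Such an orbit is also closed, so $\wt O$ is homogeneous.

By (LY2), $S$ maps to $\bar M_I^\theta$, and the preimage of $\bar P^\theta$ is $S\cap(Q\times Q')=S\cap S_0$. So this subgroup has index at most $d$ in $S$. Together with \eqref{S0} this proves 2). It also shows that the open orbit of $\wt O$ covers $O$ with degree at most $d$. Every orbit of $\wt O$ over $O$ has dimension at least $\dim O=\dim\wt O$, so there is only one. The orbits of $\wh O$ over it are permuted transitively by $S_0/S_0^\perp$. They are thus all open, and again there is only one. This proves 1).

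For 3), formula \eqref{theta} for $J$ shows that the image of $O_0v^{-1}$ in $\bar M_J\times\bar M_J$ is
\[
\{(h_1,h_2)\mid h_2\theta_v(h_1)^{-1}\in X^0\},
\]
with $X^0$ as in Lemma \ref{sph}. This image is Bruhat-toral by Lemmas \ref{sph} and \ref{conv}, 1). The variety $O_0v^{-1}$ is a torsor over it under a subgroup of the center of $\bM_J$, so it is Bruhat-toral over $\bM_J$. Since $v$ matches the simple roots of $\bM'_J$ and $\bM_J$, right multiplication by $v$ sends each Bruhat cell of $\bM_J$ into a Bruhat cell of $D$. The product map $\bU_J\times O_0\times\bU'_J\to X$ has irreducible fibers. Hence $X$ is Bruhat-toral.

Finally, use the Bruhat decompositions of $R_a/Q$ and $Q'\backslash R_c$. They cut $\wt O$ into pieces $V\times X\times V'$, with $V,V'\subset\bB$ affine spaces, on which the map to $D$ is $(b,x,b')\mapsto b\dot wx\dot w'b'$. Here $w$ and $w'$ are shortest coset representatives, so $\bB\dot w\bU_J=\bB w\bB$ and $\bU'_J\dot w'\bB=\bB w'\bB$. Since $X=\bU_JX\bU'_J$, two applications of Lemma \ref{conv}, 2) finish the proof.
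\end{proof}

\subsection{Intersections}
Apply \S\ref{constr} to $O_1$ and to $n^{-1}O_2$, and translate the second construction on the left by $n$. We obtain points $q_i\in O_i$ and varieties $\wh O_i\to\wt O_i\to D$. Put
\[
\wt Z=\wt O_1\times_D\wt O_2,\qquad\wh Z=\wh O_1\times_D\wh O_2 .
\]

\begin{lemma}\label{cell}
In the notation of \eqref{n}, $\bB n\bB=B_\Delta\, n\,(R_a\cap\bB)$.
\end{lemma}

\begin{proof}
We have $\bB n\bB n^{-1}=B\times BU^-_{\Gamma_2}$. The group $n(R_a\cap\bB)n^{-1}$ contains $N\cap\bB$ and $\{e\}\times U^-_{\Gamma_2}$. So it suffices to write any $b\in B$ as $b_1^{-1}b_2$ with $(b_1,b_2)\in N\cap\bB$.

Since $\tau$ has no periodic points, there is $(t_1,t_2)\in N\cap(H\times H)$ with $u=t_1bt_2^{-1}\in U$. Let $\phi\colon U\to U$ be the projection to $U\cap M_{\Gamma_1}$ followed by $\gamma_\tau$. A power of $\phi$ is trivial, so we may define $x$ by $x^{-1}=u\,\phi(u)\,\phi^2(u)\cdots$. Then $x^{-1}\phi(x)=u$, and we take $(b_1,b_2)=(xt_1,\phi(x)t_2)$.
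\end{proof}

\begin{proposition}\label{Ztoral}
The variety $\wt Z$ is toral.
\end{proposition}

\begin{proof}
Write the two maps to $D$ as $f_1$ and $nf_2$. Both $f_1$ and $f_2$ are Bruhat-toral. Let
\[
Z'=\{(x_1,x_2)\in\wt O_1\times\wt O_2\mid f_1(x_1)f_2(x_2)^{-1}\in\bB n\bB\}.
\]
By Lemma \ref{cell}, the action map $B_\Delta\times(R_a\cap\bB)\times\wt Z\to Z'$ is a torsor under a closed subgroup of $B$. So it suffices to show that $Z'$ is toral.

Let $u\in W^{C_1}\times W$ and $V=R_c\cap(U\times U)$. The group $V$ contains $U_{C_1}\times\{e\}$ and projects onto the second factor $U$. Hence
\begin{equation}\label{trans}
\bB u\bB=\bB\dot uV .
\end{equation}
Since $R_c$ projects onto $P_{C_1}$, it follows that the sets $\bB\dot uR_c$ cover $D$. The group $R_c\cap\dot u^{-1}\bB\dot u$ lies in the Borel subgroup $R_c\cap\bB$ of $R_c$ and contains its maximal torus, so it is connected.

The group $R_c$ acts diagonally on $Z'$ from the right. Hence the part of $Z'$ where $f_1(x_1)\in\bB\dot uR_c$ is the image, with irreducible fibers, of
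\[
f_1^{-1}(\bB\dot u)\times\{x_2\mid f_2(x_2)\dot u^{-1}\in\bB n^{-1}\bB\}\times R_c .
\]
By \eqref{trans}, the map $f_1^{-1}(\bB\dot u)\times V\to f_1^{-1}(\bB u\bB)$ is a torsor under a unipotent group, so the first factor is toral. The second is toral by \eqref{trans} and Lemma \ref{conv}, 2). The third is toral by Lemma \ref{tor}.
\end{proof}

\section{A logarithmic two-form}\label{form}

\subsection{A central extension}
Let $F\supset\C$ be a field. For $g,h\in D(F)$ put
\[
\sigma(g,h)=\langle g^{-1}dg\wedge dh\,h^{-1}\rangle\in\Omega^2_{F/\C},
\]
where $\langle\alpha\wedge\beta\rangle(x,x')=\langle\alpha(x),\beta(x')\rangle-\langle\alpha(x'),\beta(x)\rangle$. Invariance of $\langle\,,\rangle$ implies that $\sigma$ is a group cocycle. So
\[
(g,\alpha)(h,\beta)=(gh,\;\alpha+\beta+\sigma(g,h))
\]
defines a central extension of $D(F)$. Write $[g]=(g,0)$. Then $[g]^{-1}=[g^{-1}]$. We have $[gh]=[g][h]$ in each of the following cases:
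\begin{itemize}
\item[(i)] one of $g,h$ lies in $D(\C)$;
\item[(ii)] both lie in some $R_a$, and one of them lies in $R_a^\perp$;
\item[(iii)] both lie in a parabolic subgroup defined over $\C$, and one of them lies in its unipotent radical.
\end{itemize}
Let $\Lambda_F\subset\Omega^2_{F/\C}$ be the $\C$-span of the forms $\dlog s\wedge\dlog t$ with $s,t\in F^*$.

\begin{lemma}\label{kappa}
Let $F$ be algebraically closed. There is a map $\kappa\colon D(F)\to\Omega^2_{F/\C}/\Lambda_F$ with
\[
\kappa(gh)=\kappa(g)+\kappa(h)+\sigma(g,h)
\]
that vanishes on $D(\C)$, on $\bB(F)$, and on $R_a(F)$ for every isometry $a$.
\end{lemma}

\begin{proof}
We first work in the simply connected cover of $D$. Put
\[
w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t),\qquad h_\alpha(t)=w_\alpha(t)w_\alpha(1)^{-1}.
\]
By \cite[\S6]{St}, the group of $F$-points is generated by the root elements $x_\alpha(t)$, subject to additivity, the commutator relations for nonopposite roots, and
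\[
w_\alpha(t)x_\alpha(s)w_\alpha(t)^{-1}=x_{-\alpha}(-t^{-2}s),\qquad h_\alpha(s)h_\alpha(t)=h_\alpha(st).
\]
We check these relations for the elements $[x_\alpha(t)]$, modulo $\Lambda_F$. Additivity and the commutator relations hold by (iii). The words defining $w_\alpha(t)$ and $h_\alpha(t)$ lift to $[w_\alpha(t)]$ and $[h_\alpha(t)]$, because a two-form in one variable vanishes. The third relation then follows from (i), (iii) and $w_\alpha(t)=h_\alpha(t)w_\alpha(1)$. The defect in the last relation is a constant multiple of $\dlog s\wedge\dlog t$.

We obtain a homomorphism $g\mapsto(g,\kappa(g))$. The map $\kappa$ vanishes on root elements and on the $h_\alpha(t)$. Hence it vanishes on the Borel subgroup and on all $\C$-points. The center consists of $\C$-points, so $\kappa$ descends to $D(F)$.

On $R_a(F)$ we have $\sigma(g,h)=\langle\dlog\chi(g)\wedge\dlog\chi(h)\rangle\in\Lambda_F$, so $\kappa$ is a homomorphism there. It is trivial because $R_a(F)$ is generated by $R_a(\C)$ and $(R_a\cap\bB)(F)$.
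\end{proof}

\subsection{The form on a model}
In the notation of \S\ref{constr}, define a regular two-form $\omega_O$ on $R_a\times\bU_J\times\bU'_J\times R_c$ by
\begin{equation}\label{omega}
[r][u][q][u'][s]=(ruqu's,\;\omega_O).
\end{equation}

\begin{lemma}
The form $\omega_O$ descends to a regular form on $\wh O$.
\end{lemma}

\begin{proof}
The map to $\wh O$ is smooth and surjective. So it suffices to show that two $F$-points with the same image give the same value of \eqref{omega}. They have the form $(r,u,u',s)$ and $(rp^{-1},u_1,u'_1,p's)$, where $(p,p')\in S_0^\perp$ and $u_1qu'_1=puqu'p'^{-1}$. Put $g=u^{-1}p^{-1}u_1$ and $g'=u'_1p'u'^{-1}$, so that $gqg'=q$. By (ii) and (iii), the required identity is $[g][q][g']=[q]$. It follows from (i), since $[g][q]=[gq]=[qg'^{-1}]=[q][g']^{-1}$.
\end{proof}

We get forms $\omega_i$ on $\wh O_i$. By (i), the translation by $n$ does not affect them. Put $\omega=\omega_1-\omega_2$.

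\begin{proposition}\label{const}
For every morphism from a torus $T\to\wh Z$, the pullback of $\omega$ is constant.
\end{proposition}

\begin{proof}
Let $F$ be an algebraic closure of $\C(T)$, and let $g\in D(F)$ be the image of the generic point. Apply $\kappa$ to the two factorizations \eqref{omega} of $g$. Lemma \ref{kappa} gives $\omega_1\equiv\kappa(g)\equiv\omega_2$, so $\omega\in\Lambda_F$. Hence $\omega\in\Lambda_{F'}$ for a finite extension $F'$ of $\C(T)$.

Write $\omega=\sum_{i<j}f_{ij}\dlog z_i\wedge\dlog z_j$, with Laurent polynomials $f_{ij}$. Consider a valuation of $F'$ above a boundary divisor of $T\subset(\mathbb P^1)^{\dim T}$. In characteristic zero, the $\dlog z_i$ form a basis of the logarithmic one-forms over its valuation ring, and every $\dlog t$ is logarithmic. Thus the $f_{ij}$ have no poles on $(\mathbb P^1)^{\dim T}$, so they are constant.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

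\subsection{Recovering the Poisson structure}\label{recover}
Put $R_1=G_\Delta$, $R_2=N$, and
\[
Z=\{(r_1,s_1,r_2,s_2)\in R_1\times R_c\times R_2\times R_c\mid r_1q_1s_1=r_2q_2s_2\}.
\]
This variety is smooth, since $\fr_1+\fr_2=\fd$. By Proposition \ref{model} it maps smoothly onto the part of $\wh Z$ over $O_1\cap O_2$.

Fix a point of $Z$ with image $g\in D$, and put $\fr=\Ad_g\fr_c$. We describe a tangent vector $x$ by the values
\[
u_i=dr_i\,r_i^{-1}\in\fr_i,\qquad z_i=\Ad_{r_iq_i}(ds_i\,s_i^{-1})\in\fr .
\]
The only constraint is $u_1+z_1=u_2+z_2$. Call this common value $y$. The image of $x$ in $T(D/R_c)$ is $y\bmod\fr$. Put
\[
z=z_2-z_1=u_1-u_2\in\fr .
\]
The classes of $u_i$ modulo $\fr_i^\perp$ and of $z_i$ modulo $\fr^\perp$ are the values of $\dlog\chi(r_i)$ and $\dlog\chi(s_i)$. We call the components of these one-forms the \emph{character forms}. They are defined on $\wh Z$.

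By \eqref{omega}, for tangent vectors $x$ and $x'$ we have
\[
\omega_i(x,x')=\langle u_i,z_i'\rangle-\langle u_i',z_i\rangle
=\langle y,y'\rangle-2\langle z_i,y'\rangle-\langle u_i,u_i'\rangle+\langle z_i,z_i'\rangle .
\]
Define $\beta(x,x')=\langle z,y'\rangle$. Then
\begin{equation}\label{beta}
2\beta(x,x')=\omega(x,x')-\langle u_2,u_2'\rangle-\langle z_1,z_1'\rangle+\langle z_2,z_2'\rangle .
\end{equation}
The last three terms are bilinear in the character forms, with constant coefficients.

For $\xi\in\fh_\tau$, let $E_\xi$ be the set of tangent vectors with $z\in\fr^\perp$ and $u_2\in\xi+\fl$. It is defined by fixed affine equations in the character forms. Every $z\in\fr^\perp$ occurs in $E_\xi$, because $\fd=\g_\Delta\oplus\fl$. For $x\in E_\xi$ we have $u_1=\pr(z)+\xi$. So \eqref{Pi} gives:
\begin{equation}\label{key}
\begin{gathered}
\text{for $x\in E_\xi$, the form $\beta(x,\cdot)$ is the pullback of the covector $z$,}\\
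\text{and the image of $x$ in $T(D/R_c)$ is $\Pi^\sharp(z)+\xi$.}
\end{gathered}
\end{equation}
In particular, $E_\xi$ is tangent to the preimage of $Y$.

\subsection{The $H_\tau$-leaves}
Let $\Xi\subset R_c/R_c^\perp$ be the subgroup generated by the images of the groups $S$ and $S_0$ of both double cosets. Consider the torus-valued function
\[
\psi=\chi(s_2)\chi(s_1)^{-1}\bmod\Xi .
\]
It is well defined both on $\wt Z$ and on $(O_1\cap O_2)/R_c$.

\begin{lemma}\label{leaves}
On $(O_1\cap O_2)/R_c$, the map $\psi$ is a submersion and $\ker d\psi=\operatorname{im}\Pi^\sharp+\fh_\tau$. The $H_\tau$-leaves are the connected components of its fibers.
\end{lemma}

\begin{proof}
By Proposition \ref{model}, 2), $d\psi(x)$ is the class of $z$ in
\[
\fr/(\fr^\perp+\fr_1\cap\fr+\fr_2\cap\fr).
\]
Every $z\in\fr$ occurs, so $\psi$ is a submersion. The vectors with zero image in $T(D/R_c)$ are those with $u_i\in\fr_i\cap\fr$. Modulo these, the kernel of $d\psi$ consists of the vectors with $z\in\fr^\perp$, which form the union of the $E_\xi$. Now \eqref{key} gives the formula for the kernel. It follows that the $H_\tau$-leaves are connected open subsets of the fibers, and they partition them.
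\end{proof}

\subsection{Proof of parts 1) and 2)}\label{mainstep}
By Proposition \ref{model}, the preimage of $Y$ in $\wt Z$ is an $R_c$-torsor over a finite \'etale cover of $Y$ of degree at most $d_1d_2$. Let $\wt Y$ be one of its connected components. It is open in $\wt Z$ or, when $Y$ is an $H_\tau$-leaf, in a fiber of $\psi$. By Proposition \ref{Ztoral} and Lemma \ref{tor}, there is a morphism from a torus $\wt T\to\wt Z$ that is dominant onto the closure of $\wt Y$, with $\C(\wt Y)$ algebraically closed in $\C(\wt T)$. Since $R_c$ is connected, the algebraic closure of $\C(Y)$ in $\C(\wt T)$ has degree at most $d_1d_2$ over $\C(Y)$.

Let $\wh T$ be a component of $\wt T\times_{\wt Z}\wh Z$. By Lemma \ref{tor}, 2), it is a torus, and it maps onto $\wt T$. The character forms are logarithmic differentials of units, so they are constant on $\wh T$. By Proposition \ref{const} and \eqref{beta}, the form $\beta$ is constant on $\wh T$ as well. The equations of $E_\xi$ define constant affine subspaces of the tangent spaces of $\wh T$, which we again denote by $E_\xi$.

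On a dense open subset, $\wh T$ maps submersively to the preimage of $Y$ in $\wh Z$. So \eqref{key} holds on this subset, and the pullback of $T^*Y$ is the constant space $\beta(E_0,\cdot)$. The fibers of $\wh T\dashrightarrow Y$ are therefore integral manifolds of a constant distribution. The same follows for $\wt T\dashrightarrow Y$. Since the fibers are algebraic, this last distribution is tangent to a subtorus $T_0\subset\wt T$.

Put $T=\wt T/T_0$. The induced map $T\dashrightarrow Y$ is dominant and generically finite, so its degree is at most $d_1d_2$. By \eqref{key}, the graph of the lift of $\Pi^\sharp$ to $T$ consists of the pairs $(\beta(x,\cdot),\bar x)$, where $x\in E_0$ and $\bar x$ is its image in $\Lie T$. So the lift is constant. The vector field of $\xi\in\fh_\tau$ is $\bar x-\Pi^\sharp\beta(x,\cdot)$ for any $x\in E_\xi$, and is constant too. This proves 1) and 2). Note also that $\dlog\psi$ is constant on $T$.

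\subsection{Proof of part 3)}

\begin{lemma}\label{vol}
If $d_1=d_2=1$, the invariant volume form of $T$ is regular and nowhere zero on $Y$.
\end{lemma}

\begin{proof}
Let $k$ be the rank of the subbundle $\mathcal F=\ker d\psi$ of $TY$. The polyvector fields
\[
\Pi^{\wedge j}\wedge\xi_1\wedge\dots\wedge\xi_{k-2j},\qquad\xi_i\in\fh_\tau,
\]
are sections of the line bundle $\wedge^k\mathcal F$. By Lemma \ref{leaves} they have no common zero. They are constant on $T$, so they span a one-dimensional space over $\C$. Hence one of them vanishes nowhere. The bundle $TY/\mathcal F$ is zero if $Y$ is an $H_\tau$-leaf, and otherwise is trivialized by $\dlog\psi$. Together these give a nowhere vanishing volume form on $Y$ that is constant on $T$.
\end{proof}

Under the hypotheses of 3), we have $\wt O_i=O_i$. So $\wt T\to Y$ is a morphism, and it factors through a birational morphism $T\to Y$. By Lemma \ref{vol} this morphism is \'etale, hence an open embedding.

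The vector fields of $\fh_\tau$ are constant on $T$, so $T$ is $H_\tau$-stable. If $Y$ is an $H_\tau$-leaf, every symplectic leaf of $Y$ therefore meets $T$. The intersection is the complement of a proper analytic subset of the leaf, so it is dense and connected. It is thus a symplectic leaf of $T$, that is, a coset of the connected subgroup tangent to the image of $\Pi^\sharp$. If the leaf is algebraic, this subgroup is a subtorus. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

Identify $\C(Y)$ with $\C(T)$, and regard prime divisors as valuations of this field. For a prime divisor $E\subset Y$, define a cocharacter $\nu$ of $T$ by $\ord_E(z^m)=\langle m,\nu\rangle$. If $\nu=0$, then $Y\dashrightarrow T$ is defined at the generic point of $E$. It is \'etale there by Lemma \ref{vol}, so $E$ is a prime divisor of $T$.

Suppose that $\nu\ne0$, which happens for finitely many $E$. Choose monomial coordinates $t_1,\dots,t_d$ on $T$ with $\ord_E t_1=k>0$ and $\ord_Et_j=0$ for $j\geq2$.

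\begin{lemma}\label{res}
There is a constant one-form $\alpha=\sum_{j\ge2}\alpha_j\dlog t_j$ such that $\Pi^\sharp(\alpha)=\nu$ and the restriction of $\alpha$ to $E$ is zero.
\end{lemma}

\begin{proof}
The torus $\wh T$ of \S\ref{mainstep} dominates a connected component $\wh Y$ of the preimage of $Y$ in $\wh Z$. The map $\wh Y\to Y$ is smooth and surjective. Choose a prime divisor of $\wh Y$ over $E$, and extend its valuation to a divisorial valuation of $\C(\wh T)$. We get a smooth birational model of $\wh T$ with a morphism to $\wh Y$, and on it a prime divisor $\wh E$ that dominates $E$. Its cocharacter $\wh\nu$ maps to a positive multiple of $\nu$.

The character forms come from units on $\wh Y$, so they vanish on $\wh\nu$. Hence $\wh\nu\in E_0$, and $\omega(\wh\nu,\cdot)=2\beta(\wh\nu,\cdot)$ by \eqref{beta}. By \eqref{key}, this one-form is a nonzero multiple of the pullback of a constant form $\alpha$ on $T$ with $\Pi^\sharp(\alpha)=\nu$. Skew-symmetry gives $\alpha(\nu)=0$, so $\alpha$ does not involve $\dlog t_1$.

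The residue of the constant form $\omega$ along $\wh E$ is, up to sign, the restriction of $\omega(\wh\nu,\cdot)$ to $\wh E$. It vanishes because $\omega$ is regular on $\wh Y$. Since $\wh E$ dominates $E$, the restriction of $\alpha$ to $E$ is zero.
\end{proof}

Let $E'$ be the closure of the image of $E$ in the torus with coordinates $t_2,\dots,t_d$. The nonzero form $\alpha$ restricts to zero on $E'$, so $E'$ has codimension $\rho\geq1$. Let $f_1,\dots,f_\rho$ be local equations for $E'$ at its generic point. The volume form of $T$ is the product of $f_1\cdots f_\rho$ and a form with at most a simple pole along $E$. By Lemma \ref{vol},
\[
0\ \geq\ \ord_Ef_1+\dots+\ord_Ef_\rho-1 .
\]
So $\rho=1$ and $\ord_Ef_1=1$.

Thus $E'$ is an algebraic hypersurface tangent to the constant distribution $\ker\alpha$. It is therefore a translate of a subtorus. Its equation is $f=1+\lambda z^\epsilon$, with $\epsilon$ primitive and proportional to $\alpha$. By Lemma \ref{res}, $(\epsilon,\nu,\lambda)$ is a mutation datum. The mutated torus has coordinates $t_1f^{-k},t_2,\dots,t_d$, all of order zero along $E$, and it has the same volume form as $T$. As in the case $\nu=0$, it follows that $E$ is a prime divisor of the mutated torus. It is the divisor $f=0$.

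Let $(\epsilon_j,\nu_j,\lambda_j)$ be the data obtained from all divisors $E_j$ with $\nu_j\ne0$. Every prime divisor of $Y$ is a prime divisor of $T$ or one of the $E_j$. Every prime divisor of $T_j$ other than $E_j$ is a prime divisor of $T$. This proves that $Y$ agrees in codimension one with an open subset of $T\cup\bigcup_jT_j$. If $T\subset Y$, the two sets of prime divisors coincide, and the formula for $\C[Y]$ follows by normality.

It remains to treat the matrix $b_{ij}=\langle\epsilon_i,\nu_j\rangle$. Write $\nu_j=\mu_j\Pi^\sharp(\epsilon_j)$, so that $b_{ij}/\mu_j=-b_{ji}/\mu_i$. Replacing $(\epsilon_j,\lambda_j)$ by $(-\epsilon_j,\lambda_j^{-1})$ does not change $\C[T_j]$. So we may assume that $\arg\mu_j\in(-\pi/2,\pi/2]$ for all $j$. If $b_{ij}\neq0$, then $\mu_i/\mu_j$ is rational, and hence positive. Thus the matrix $b_{ij}/|\mu_j|$ is skew-symmetric. \qed

\section{Symplectic leaves without toric charts}\label{proof3}

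In this section $\Pi$ is the standard structure. When the stabilizer algebra $\fr$ is Lagrangian, \eqref{Pi} shows that the image of $\Pi^\sharp$ is $\bigl((\g_\Delta+\fr)\cap(\fl+\fr)\bigr)/\fr$. The symplectic leaves are then the connected components of the intersections of the $G_\Delta$-orbits with the orbits of
\[
G^*=\{(tu,t^{-1}u^-)\mid t\in H,\ u\in U,\ u^-\in U^-\}.
\]
Our examples consist of Stokes matrices whose symmetrization has rank two. Stokes matrices with symmetrization of low rank are studied in \cite{FW}.

\begin{proposition}\label{kummer}
Suppose that $\Gamma$ has a subdiagram $A$ of type $A_{2m}$ with $m\ge1$. Let $T$ be a torus of dimension $2m$, with inversion $\iota$ and $2$-torsion subgroup $T[2]$. Then $\cL_\g$ has a symplectic leaf isomorphic to $\Sigma_m=(T\setminus T[2])/\iota$.
\end{proposition}

\begin{proof}
Put $k=2m+1$ and identify $\bar M_A$ with $PGL_k$. The group
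\[
R=\{(p_1,p_2)\in P_A\times P_A^-\mid\bar p_1\bar p_2^{\,t}=e\}
\]
is conjugate to some $R_c$. It is the stabilizer of the Lagrangian subalgebra spanned by $\fr^\perp$ and the diagonal of the center of $\Lie M_A$. The subvariety $(P_A\times P_A^-)/R$ of $\cL_\g$ is the space of invertible matrices $K$ up to scalars, with the action $K\mapsto\bar p_1K\bar p_2^{\,t}$. The Lie algebra of $U_A\times U_A^-$ lies in $\fl$, and the standard splitting of $\fd$ restricts to the standard splitting of $\mathfrak{sl}_k\oplus\mathfrak{sl}_k$. By \eqref{Pi}, the subvariety is Poisson, and we may compute its leaves with $\g=\mathfrak{sl}_k$. There the stabilizers are Lagrangian. The $G^*$-orbit of the identity consists of the upper unitriangular matrices.

We claim that the invertible matrices $K$ with $K+K^t$ of rank two form one congruence class. Write $2K=\Omega+xy^t+yx^t$, with $\Omega$ skew-symmetric and $x,y$ linearly independent. Since $k$ is odd and $K$ is invertible, $\ker\Omega$ is a line $\C\eta$.

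Suppose that $y^t\eta=0$. Then $2K\eta=(x^t\eta)y$, so $x^t\eta\neq0$. Also $y=\Omega\zeta$ for some $\zeta$, which we may choose with $x^t\zeta=0$. As $y^t\zeta=0$, we get $2K\zeta=y$. This contradicts the invertibility of $K$. Hence $y^t\eta\ne0$, and likewise $x^t\eta\neq0$.

After rescaling, $x^t\eta=y^t\eta=1$. The form $\Omega$ is symplectic on $\ker x^t$, and $y^t$ restricts to a nonzero linear form there. The symplectic group is transitive on such forms, which proves the claim.

An upper unitriangular matrix $K$ is determined by $K+K^t=xy^t+yx^t$, and the condition on the diagonal is $x_iy_i=1$ for all $i$. The vector $x$ is determined by $K$ up to scalars and up to exchange with $y$. The rank is two exactly when $x$ is not $2$-torsion in $T=(\C^*)^k/\C^*$. So $\Sigma_m$ maps bijectively onto the intersection of the two orbits. The intersection is smooth, so the map is an isomorphism.
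\end{proof}

\noindent\emph{Proof of Theorem \ref{main3}.}
1) The fundamental group of a smooth variety with a dense open torus is abelian, since it is a quotient of that of the torus. But $\pi_1(\Sigma_m)=\Z^{2m}\rtimes\{\pm1\}$. Taking $m=1$ settles all types that contain $A_2$, that is, all except $A_1$, $B_2$ and $G_2$.

In type $G_2$, take $R_c=G_\Delta$, so that $D/R_c=G$. The centralizer of a subregular unipotent element has component group $S_3$ \cite{CM}. Its conjugacy class meets the open $G^*$-orbit $BB^-$ in a symplectic leaf. This leaf is dense and open in the class, so its fundamental group maps onto $S_3$.

2) The listed types contain $A_4$. We show that $\Sigma_m$ has no log-canonical coordinates for $m\geq2$. Let $\varpi$ be the top exterior power of its symplectic form. On $T$, the form $\varpi$ has no zeros or poles in codimension one, so it is a character times an invariant volume form. Since $\varpi$ is $\iota$-invariant, the character is trivial.

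For a prime divisor $E$ on a smooth birational model of $T$, put $a(E)=1+\ord_E\varpi$. If the valuation of $E$ is fixed by $\iota$, then every character has order zero along $E$, so $E$ has a center on $T$. If $E$ is ramified over $\C(\Sigma_m)$, then $\iota$ also acts trivially on its residue field, so the center is a point of $T[2]$. A divisor over a smooth point of a variety of dimension $2m$ has log discrepancy at least $2m$. Hence
\begin{equation}\label{disc}
a(E)\geq2m\geq4\quad\text{for every divisor $E$ ramified over $\C(\Sigma_m)$}.
\end{equation}

Suppose that $\Sigma_m$ is Poisson birational to a log-canonical torus $T'$. Then $\varpi$ is an invariant volume form on $T'$. Write $\C(T)=\C(T')(\sqrt f)$ with $f$ a squarefree Laurent polynomial. If $f$ has a prime factor, the extension ramifies along a divisor of $T'$, and the divisor above it has $a(E)=2$. Otherwise $f$ is a monomial that is not a square. Then the extension ramifies along a toric boundary divisor of $T'$, and the divisor above it has $a(E)=0$. Both cases contradict \eqref{disc}. \qed

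\end{document}
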